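\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\tilde M}

\begin{document}
\title{Duality and Optimality in Symmetric Rendezvous Search\\ with Overlooking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the symmetric rendezvous problem on three locations when two players at the
same location overlook one another with probability $\eps$. For every $\eps\in[0,1)$
the Anderson--Weber strategy is optimal, and the least expected meeting time is
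$(5+\eps)/(2(1-\eps))$. This proves a conjecture of Weber, who settled the case $\eps=0$.

The proof gives explicit dual solutions of an infinite linear programming relaxation.
We choose dual variables which depend on the past only through a walk on the integers
and its last two steps. Dual feasibility then becomes a shortest path problem for this
walk, and reduces to elementary inequalities in $\eps$.
\end{abstract}

\section{Introduction}
Two players start at different vertices of the triangle $K_3$. At each time
$t=1,2,\dots$ each of them stays where he is or moves to another vertex. Whenever they
occupy the same vertex they meet with probability $1-\eps$, independently of everything
else. With probability $\eps$ they overlook one another and learn nothing. Writing $T$
for the time at which they meet, the symmetric rendezvous problem is to find
\begin{equation}\label{RSP}\tag{RSP}
\inf \E[T]\quad\text{over randomised strategies which both players follow independently.}
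\end{equation}
Rendezvous search was introduced by Alpern, see \cite{A95} and the survey \cite{A02}.
The problem on discrete locations was studied by Anderson and Weber \cite{AW}. On $K_3$
their strategy divides time into blocks of two steps. In each block a player waits at his
starting vertex with probability $1/3$, and otherwise visits the other two vertices in
random order. Weber \cite{W} proved that this strategy is optimal when $\eps=0$, and
conjectured that it is optimal for every $\eps$ (Section 4, item 5, of the arXiv version).
The conjecture is supported by observations of Fan \cite{Fan}, as reported in \cite{W}.
As far as we know, it has not been proved for any $\eps>0$. In this paper we prove it for
all $\eps$.

Exact solutions of symmetric rendezvous problems are rare, and natural strategies often
turn out not to be optimal. Even without overlooking, the Anderson--Weber strategy can be
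improved on four or more locations \cite{CFK}, and the coin half tour strategy can be
improved on the circle \cite{Du}.

Our starting point is the relaxation of \cite{W}. Weber bounds the matrix of expected
meeting times from below by a positive semidefinite matrix, and uses the characters of
$\Z_3^k$ to turn the search for this matrix into a linear programme. This is a programme
of the type introduced by Delsarte \cite{Del}, and semidefinite bounds for rendezvous on
the line were obtained in \cite{HDVZ}. Weber notes that his ideas carry over to $\eps>0$,
except that he could not find the matrix. The difficulty is that the game now continues
after arbitrarily many coincidences, so a sharp dual solution needs a long memory. Our
contribution is to construct such solutions, with the memory carried by a single integer.

Section \ref{primal} states the result and sets up the relaxation. Section \ref{dual}
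reduces the lower bound to a system of inequalities for a walk. We solve this system for
$\eps\geq 2/5$ in Section \ref{large}, and for $0<\eps\leq 2/5$ in Section \ref{small}.

\section{Primal Formulation}\label{primal}
Unless stated otherwise we take $0<\eps<1$, and we write
\[
\delta=1-\eps,\qquad r=\sqrt\eps,\qquad \omega=\e^{2\pi\ii/3},\qquad V=\frac{5+\eps}{2\delta}.
\]
Identify the vertices with $\Z_3=\{-1,0,1\}$, whose elements we also write as $-,0,+$.
A player learns nothing before time $T$, so a strategy is the law of the sequence
$(\alpha_t)_{t\geq1}$ of his displacements from his starting vertex. The two players use
independent sequences $\alpha,\alpha'$ with this law. We allow all laws, which means that
the players may share an orientation of the triangle. If they do not, the law is in
addition invariant under a change of sign.

Let $\sigma_t=\alpha_t-\alpha'_t\in\Z_3$, and let $N_t^\pm$ be the number of $j\le t$
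with $\sigma_j=\pm$. The players occupy the same vertex at time $t$ exactly when
$\sigma_t$ equals their initial offset, which is $+$ or $-$. Since $\sigma$ and
$-\sigma$ have the same law,
\begin{equation}\label{cost}
\P(T>t)=\E[M_t],\qquad \E[T]=\sum_{t\geq0}\E[M_t],\qquad\text{where }
M_t=\tfrac12\big(\eps^{N_t^+}+\eps^{N_t^-}\big).
\end{equation}

\begin{theorem}\label{main}
For every $\eps\in[0,1)$ the value of \eqref{RSP} is $V$, with or without a common
orientation, and it is attained by the Anderson--Weber strategy.
\end{theorem}

Under the Anderson--Weber strategy the pairs $(\sigma_{2j-1},\sigma_{2j})$ are
independent and uniform on $\{(0,0),(+,-),(-,+)\}$. With $g=(1+2\eps)/3$ we therefore
have $\P(T>2j)=g^j$ and $\P(T>2j+1)=g^j(2+\eps)/3$, and these sum to $V$. For $\eps>0$
the matching lower bound is given by Theorems \ref{high}, \ref{middle} and \ref{low}.

\begin{remark}
The case $\eps=0$ is the theorem of \cite{W}. It also follows from the case $\eps>0$.
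Follow any strategy for $n$ steps and then switch to the Anderson--Weber strategy. This
gives $V\le\sum_{t<n}\E[M_t]+V\,\E[M_n]$, and we let $\eps\downarrow0$ and then
$n\to\infty$.
\end{remark}

The only property of $\sigma$ which we use is that, for all $k_1,\dots,k_t\in\Z_3$,
\begin{equation}\label{pos}
\E\big[\omega^{k_1\sigma_1+\dots+k_t\sigma_t}\big]
=\big|\E\big[\omega^{k_1\alpha_1+\dots+k_t\alpha_t}\big]\big|^2\geq0.
\end{equation}
Minimising \eqref{cost} over all laws of $\sigma$ which satisfy \eqref{pos} is an
infinite linear programme, and this is our primal problem.

\section{Duality}\label{dual}
\subsection{Weak Duality}
A function of $(\sigma_1,\dots,\sigma_t)$ is of \emph{positive type} if it is a linear
combination of the characters in \eqref{pos} with nonnegative coefficients. Sums and
products of such functions are of positive type, and by \eqref{pos} their expectations
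are nonnegative. For $c\in\mathbb C$ and $\tau\in\Z_3$ we write
\[
c[\tau]=\operatorname{Re}(c\,\omega^\tau).
\]
Let
\[
s_t=N_t^+-N_t^-,\qquad m_t=\min(N_t^+,N_t^-),\qquad w_t=r^{N_t^++N_t^-},\qquad
M(s)=\tfrac12(1+\eps^{|s|}),
\]
so that $M_t=\eps^{m_t}M(s_t)$ and $w_t=\eps^{m_t}r^{|s_t|}$. For $t\le0$ we set
$\sigma_t=s_t=m_t=0$ and $w_t=1$.

\begin{lemma}\label{freq}
The function $w_t\e^{-\ii\phi s_t}$ is of positive type if $\phi\in\{0,\pm2\pi/3\}$. The
same holds if $0\le\phi\le\pi/3$ and $2r\cos(\phi+2\pi/3)\geq-1$.
\end{lemma}
\begin{proof}
This function is the product over $j\le t$ of $r^{\sigma_j^2}\e^{-\ii\phi\sigma_j}$. In
each factor the coefficient of $\omega^{k\sigma_j}$ is
$\frac13(1+2r\cos(\phi+2\pi k/3))$, which is nonnegative in the stated cases.
\end{proof}

The \emph{state} at time $t$ is $\xi_t=(s_t;\sigma_{t-1},\sigma_t)$. A step $\tau$ takes
$\xi=(s;\sigma,\sigma')$ to $\xi\tau=(s+\tau;\sigma',\tau)$, and it increases $m_t$ by
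one exactly when $\tau s<0$. Given a complex function $c(\xi)$ and real functions
$X(\xi)$ and $\tM(s)$, define the \emph{slack}
\[
S(\xi,\tau)=\tM(s)-c(\xi)[\tau]+\eps^{\mathbf 1\{\tau s<0\}}X(\xi\tau)-X(\xi).
\]

\begin{lemma}\label{weak}
Let $C_t$, $t\geq0$, be functions of $(\sigma_1,\dots,\sigma_t)$ of positive type.
Suppose that for every sequence $\sigma$ and every $n$,
\begin{equation}\label{compare}
\sum_{t<n}\big(M_t-C_t[\sigma_{t+1}]\big)\geq
\sum_{t<n}\eps^{m_t}\big(\tM(s_t)-c(\xi_t)[\sigma_{t+1}]\big).
\end{equation}
If $X$ is bounded above, $X(0;0,0)=V$ and all slacks are nonnegative, then $\E[T]\geq V$
for every strategy.
\end{lemma}
\begin{proof}
Choose $K>0$ with $X\le K$. Summing the inequalities
$\eps^{m_t}S(\xi_t,\sigma_{t+1})\geq0$ shows that the right side of \eqref{compare} is at
least $V-\eps^{m_n}X(\xi_n)\geq V-2KM_n$. Since $C_t\omega^{\sigma_{t+1}}$ is of positive
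type, $\E\big[C_t[\sigma_{t+1}]\big]\geq0$. Hence $\E[T]\geq V-2K\,\P(T>n)$. If $\E[T]$
is finite, the last term tends to zero.
\end{proof}

\subsection{Interpretation of the Dual Variables}
The coefficients of the $C_t$ are the multipliers of the constraints \eqref{pos}. Once
they are fixed, an adversary chooses the path $\sigma$ of least reduced cost, and $X$ is
a lower bound for his value function. Under the Anderson--Weber strategy the walk $s_t$
only makes the excursions $(+,-)$ and $(-,+)$ from zero. These must have zero slack, and
the task is to make every longer excursion at least as expensive.

All our choices satisfy $c(-\xi)=\overline{c(\xi)}$, $X(-\xi)=X(\xi)$ and
$\tM(-s)=\tM(s)$. It is then enough to define and check everything for $s\geq0$. We will
often use
\begin{equation}\label{V}
M(1)+\eps V=V-2,\qquad M(s+1)-\eps M(s-1)=\tfrac\delta2(1-\eps^s)\quad(s\geq1),
\end{equation}
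together with $|\sin j\phi|\le j|\sin\phi|$ for integers $j\geq0$.

\section{The Case of Frequent Overlooking}\label{large}
In this section $\tM=M$ and $C_t=\eps^{m_t}c(s_t,\sigma_t)$, so \eqref{compare} is an
equality and we may omit $\sigma_{t-1}$ from the state. Each $c$ will be bounded, with
$c(0,\sigma)=1$ and $c(1,+)[-]=-\frac12$. We define
\[
X(0,\sigma)=V,\qquad X(s,\sigma)=M(s)-c(s,\sigma)[-]+\eps X(s-1,-)\quad(s\geq1).
\]
Then $X$ is bounded, and $X(1,+)=V-\frac32$ by \eqref{V}. So all slacks at $s=0$ vanish,
as do those of the steps $\tau=-$ at $s\geq1$.

Let $e_s$ be an upper bound for $c(s,\sigma)[+]-c(s,\sigma)[-]$ which holds for all
$\sigma$, and put $Y_s=X(s,-)$. For $s\geq1$ the remaining slacks satisfy
\begin{align}
S(s,\sigma;0)&=M(s)-c(s,\sigma)[0]+c(s,\sigma)[-]-c(s,0)[-],\label{S0}\\
S(s,\sigma;+)&\geq P_s:=M(s+1)-e_s-c(s+1,+)[-]+\eps(Y_s-Y_{s-1}).\notag
\end{align}
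By \eqref{V} and the recursion for $Y$, we have
\begin{equation}\label{P1}
P_1=M(2)-e_1-c(2,+)[-]-\eps\big(2+c(1,-)[-]\big),
\end{equation}
and for $s\geq2$,
\begin{multline}\label{Prec}
P_s-\eps P_{s-1}=\tfrac\delta2(1-\eps^s)-(e_s-\eps e_{s-1})
-c(s+1,+)[-]+\eps\,c(s,+)[-]\\
-\eps\big(c(s,-)[-]-c(s-1,-)[-]\big).
\end{multline}
Write $1-\eps^s=\delta r^{s-1}U_s$, where $U_s=r^{s-1}+r^{s-3}+\dots+r^{1-s}$. The
inequality $\cosh kx\geq1+k^2(\cosh x-1)$, for integers $k$, gives
\begin{equation}\label{U}
U_s\geq s+(s^3-s)\frac{(1-r)^2}{6r}.
\end{equation}

\subsection{A Product Solution}
For $\eps\geq1/4$ let $A\geq B>0$ satisfy $A+B=1$ and $3AB=\delta$. Then
$A+B\bar\omega=r\e^{-\ii\psi}$, where $r\cos\psi=1-\frac32B$ and
$\sqrt3\,r\sin\psi=\frac32B$. Take
\[
C_t=\prod_{j\le t}(A+B\omega^{-\sigma_j}),\qquad\text{so that}\qquad
c(s,\sigma)=r^s\e^{-\ii s\psi}\quad(s\geq0).
\]
This is of positive type, and $c(1,+)[-]=-\frac12$.

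\begin{lemma}\label{product}
For this choice $S(s,\sigma;0)\geq M(s)-r^s\geq0$ and $S(1,\sigma;0)=\frac32B^2$. With
$e_s=\sqrt3\,r^s\sin s\psi$,
\[
P_1=\frac{\delta^2}{2}\Big(1-\frac{2}{3A^2}\Big),\qquad
P_s-\eps P_{s-1}\geq s\,r^{s-1}P_1\quad(s\geq2).
\]
\end{lemma}
\begin{proof}
By \eqref{S0}, $S(s,\sigma;0)=M(s)-r^s\cos s\psi$, which gives the first two claims. We
have $e_1=\frac32B$ and $c(2,+)[-]=\frac12(3B^2-1)$, so \eqref{P1} gives
$P_1=\frac12\delta^2-3B^2$. This is the stated value.

In \eqref{Prec} the last four values of $c$ contribute
$\sqrt3Br^s\sin(s\psi+2\pi/3)$. Also
$\eps e_{s-1}=\sqrt3\,r^s(1-\frac32B)\sin s\psi-\frac32Br^s\cos s\psi$. The cosines
cancel, and
\[
P_s-\eps P_{s-1}=\tfrac12\delta^2r^{s-1}U_s-2\sqrt3\,Br^s\sin s\psi
\geq s\,r^{s-1}\big(\tfrac12\delta^2-3B^2\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{high}
If $3-\sqrt6\le\eps<1$, then $\E[T]\geq V$ for every strategy.
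\end{theorem}
\begin{proof}
Since $\eps=1-3A+3A^2$, the hypothesis says that $3A^2\geq2$. So $P_1\geq0$, and by
induction $P_s\geq0$ for all $s$. Lemma \ref{weak} applies.
\end{proof}

\subsection{A Mixture of Two Solutions}
Below $3-\sqrt6$ the product solution makes the excursion $(+,+,-,-)$ too cheap, but it
has slack to spare on $(+,0,-)$. We mix it with a solution which has the opposite defect.

\begin{theorem}\label{middle}
If $2/5\le\eps\le3-\sqrt6$, then $\E[T]\geq V$ for every strategy.
\end{theorem}
\begin{proof}
Let $b=\delta/(2+r)$ and $a=1-b$. Then $|r-b\omega|=a$, and we define $\phi$ by
$a\e^{-\ii\phi}=r-b\omega$. Thus $a\cos\phi=r+b/2$ and $\sqrt3\,a\sin\phi=\frac32b$. In
the present range
\[
0.632<r<0.742,\qquad 0.1639<b<0.228,\qquad a/r<1.221,\qquad 0<\phi<\pi/12.
\]
The condition of Lemma \ref{freq} reads $b(1+2r)\le\delta$, which holds. Hence
\[
C'_t=w_{t-1}\big(a\e^{-\ii\phi s_{t-1}}+b\omega^{-\sigma_t}\big)
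\]
is of positive type. It corresponds to
$c'(s,\sigma)=r^{s-\sigma^2}(a\e^{-\ii\phi(s-\sigma)}+b\omega^{-\sigma})$, and
$c'(0,\sigma)=1$, $c'(1,+)[-]=-\frac12$. We apply Lemma \ref{weak} to
$\frac13C_t+\frac23C'_t$, where $C_t$ is the product solution. Its slacks are the same
convex combination of the two sets of slacks. Primes will refer to the second solution.
Put $d_j=a\cos(j\phi+2\pi/3)$, so that
\[
d_1=-\tfrac r2-b,\qquad d_2=-\tfrac a2-\tfrac{3br}{2a},\qquad
d_{j-1}-d_{j+1}=\sqrt3\,b\sin(j\phi+2\pi/3).
\]

\emph{Steps $\tau=+$.} We have
$c'[+]-c'[-]=r^{s-\sigma^2}(\sqrt3\,a\sin((s-\sigma)\phi)+\frac32b\sigma)$, so we may take
$e'_s=\frac32bs\,r^{s-1}$. Also $c'(s+1,+)[-]=r^s(d_s-b/2)$ and
$c'(s,-)[-]=r^{s-1}(d_{s+1}+b)$. Substituting in \eqref{P1} and \eqref{Prec}, and setting
$P'_0=0$, we find for all $s\geq1$ that
\[
\frac{P'_s-\eps P'_{s-1}}{r^{s-1}}=\frac{\delta^2}2U_s-\frac32b(1-r)s
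-b\eps\Big(\frac32(1-\cos s\phi)+\frac{\sqrt3}2\sin s\phi\Big).
\]
In particular $P'_1=\frac12\delta^2(1-q)$, where
\[
q=\frac{3}{(1+r)(2+r)}\Big(1+\frac{r^2}{1+r+r^2}\Big).
\]
Now use \eqref{U}, $1-\cos s\phi\le s^2(1-\cos\phi)$ and
$1-\cos\phi=(1-r)^2/(2(1+r+r^2))$. They give $P'_s-\eps P'_{s-1}\geq s\,r^{s-1}P'_1$ for
$s\geq2$, provided that
\[
\delta(s+1)(2+r)(1+r+r^2)\geq9r^3.
\]
This holds, as the left side exceeds $7$ and the right side is below $4$. Together with
Lemma \ref{product}, it follows by induction that $\frac13P_s+\frac23P'_s\geq0$ for all
$s$ once this holds for $s=1$. So we need
\[
\frac{2}{3A^2}+2q\le3.
\]
Here $A$ increases with $r$. Also $q$ decreases, because the derivative of
$r^2/(1+r+r^2)$ is at most $\frac12$. At $\eps=2/5$ the left side is less than
$1.274+1.672<3$.

\emph{Steps $\tau=0$.} If $\sigma=0$, then $S'(s,0;0)\geq M(s)-r^s\geq0$. If
$\sigma=\pm$, we use
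$a\cos j\phi-d_j=\frac32a\cos j\phi+\frac{\sqrt3}2a\sin j\phi$ in \eqref{S0} to get
\[
S'(s,\sigma;0)\geq M(s)-r^{s-1}\min\Big(\sqrt3\,a,\ \tfrac32a+\tfrac34b(s-1)\Big)
+r^s\big(\tfrac b2-d_s\big).
\]
For $s=1$ the right side is $-\frac12b(1-r)$. The mixed slack is then at least
\[
\tfrac12B^2-\tfrac13b(1-r)=\frac{\delta^2}{3}\Big(\frac1{6A^2}-\frac1{(1+r)(2+r)}\Big),
\]
which is positive since $6A^2\le4<(1+r)(2+r)$.

For $2\le s\le6$ we have $d_s\le d_2$, because $8\phi<2\pi/3$. Hence
$b/2-d_s\geq\frac12+\frac{3br}{2a}>0.7$. For $s=2$ the mixed slack is at least
\[
\tfrac12(1+r^4)+0.13r^2-0.92r\ \geq\ \tfrac38+0.63r^2-0.92r\ >\ 0.
\]
Write $y=r^s$. For $3\le s\le6$ we have $y<0.409$, and the mixed slack is at least
$\frac12(1+y^2)-1.28y>0$. For $s\geq7$ we have $y<0.124$ and $b/2-d_s\geq-1$, and the
mixed slack is at least $\frac12-2.42y>0$.
\end{proof}

\section{The Case of Rare Overlooking}\label{small}
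\begin{theorem}\label{low}
If $0<\eps\le2/5$, then $\E[T]\geq V$ for every strategy.
\end{theorem}

We construct a dual solution which depends on the last two steps, and then check its
slacks in three lemmas. All decimals which appear in definitions are exact.

\subsection{Construction of the Dual Solution}
We now redefine
\[
b=\tfrac12-0.6\eps,\qquad a=1-b,\qquad \varrho\e^{-\ii\phi}=1+b\bar\omega=a-b\omega,\qquad
z_j=\varrho\e^{-\ii j\phi},\qquad d_j=z_j[-].
\]
Then $\varrho^2=\frac34+0.36\eps^2$ and $\sqrt3\,\varrho\sin\phi=\frac32b$. We have
\begin{equation}\label{ranges}
\begin{gathered}
r<0.633,\qquad r\geq1.58\eps,\qquad 0.26\le b\le0.5,\qquad br<0.176,\\
0.866<\varrho<0.899,\qquad \pi/18<\phi\le\pi/6,
\end{gathered}
\end{equation}
and for $j\geq0$,
\begin{equation}\label{diffs}
z_j[0]-z_j[-]\le\sqrt3\varrho<\Theta:=1.558,\qquad
z_j[+]-z_j[-]=\sqrt3\varrho\sin j\phi\le\tfrac32bj.
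\end{equation}
Also $z_1[-]=-\frac12(1+b)$, $z_1[0]=1-\frac b2$, $z_1[+]=b-\frac12$ and
$-d_2=\frac{3}{2\varrho}-\varrho$. The last expression is convex in $\varrho$, and its
tangent at $\sqrt3/2$ gives $-d_2\geq0.866-0.624\eps^2$. Therefore
\begin{equation}\label{kappa}
\kappa:=-d_2-\tfrac b2\geq0.61.
\end{equation}
From \eqref{ranges} we also have
\begin{equation}\label{three}
-d_3=\varrho\cos(3\phi-\pi/3)\geq\tfrac34,\qquad
z_3[+]-z_3[-]=\frac{9b(1-b)}{2\varrho^2}\le\tfrac32-2.16\eps^2.
\end{equation}

Define
\begin{gather*}
p_0=\tfrac29+\tfrac{59}{60}\eps-0.29\eps^2,\qquad
p_1=\tfrac1{18}-\tfrac14\eps+0.31\eps^2,\qquad
p_2=\tfrac29-\tfrac2{15}\eps-0.02\eps^2,\\
q_0=\tfrac\delta3-p_1,\qquad q_1=\tfrac\delta3-p_2,\qquad q_2=g-p_0,
\end{gather*}
where $g=(1+2\eps)/3$ as before. Then $\sum p_i=a$, $\sum q_i=b$ and
\begin{equation}\label{top}
p_0-p_1=2g-1+b(1+\eps).
\end{equation}
Put
\begin{align*}
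K_0(\sigma,\sigma')&=p_0+p_1\omega^\sigma+p_2\omega^{-\sigma}
+(q_0+q_1\omega^\sigma+q_2\omega^{-\sigma})\omega^{-\sigma'},\\
K(j;\sigma,\sigma')&=r\big(z_j+b\omega^{-\sigma}+b\omega^{-\sigma'}\big),
\end{align*}
and $Q=K_0-K(0;\cdot,\cdot)$. Our dual variables are
\[
C_t=w_{t-2}\Big(K(s_{t-2};\sigma_{t-1},\sigma_t)
+\mathbf 1\{s_{t-2}\equiv0\bmod3\}\,Q(\sigma_{t-1},\sigma_t)\Big).
\]

\begin{lemma}\label{positive}
The functions $Q$ and $C_t$ are of positive type.
\end{lemma}
\begin{proof}
For $Q$ we need $p_1,q_1,q_2\geq0$, $q_0\geq rb$, $p_2\geq rb$ and $p_0\geq r\varrho$.
The quadratic $p_1$ has no real root. We have $q_1>\frac19-\frac\eps5>0$,
$q_2>\frac19-\frac{19}{60}\eps+0.28\eps^2>0$ and $q_0>0.19>rb$. Next,
\[
p_2-rb\geq\tfrac29-0.5r-0.1414r^2+0.6r^3.
\]
On $r\geq0$ this cubic is least at $r=0.611\ldots$, where it exceeds $0.0007$. Finally,
\[
p_0^2-\eps\varrho^2=\tfrac4{81}-\tfrac{169}{540}\eps+\tfrac{3017}{3600}\eps^2
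-\tfrac{2791}{3000}\eps^3+0.0841\eps^4.
\]
On $[0,0.4]$ its derivative is at most $-0.312+1.677\eps-2.656\eps^2<0$, and its value at
$0.4$ exceeds $0.0008$. So $Q$ is of positive type.

Lemma \ref{freq} applies to $\phi$, since
$-2r\cos(\phi+2\pi/3)=r(1+b)/\varrho<1$. The indicator equals
$\frac13(1+\omega^{s_{t-2}}+\omega^{-s_{t-2}})$, so the same lemma handles the second
term of $C_t$.
\end{proof}

It follows that $|Q|\le R:=Q(0,0)=1-r(\varrho+2b)<1-1.386r$. Define $c(\xi_t)$ by letting
$\eps^{m_t}c(\xi_t)$ be $C_t$ with the term in $Q$ deleted when $s_{t-2}\neq0$. The
deleted term is at most $Rw_{t-2}\mathbf 1\{|s_{t-2}|\geq3\}$ in modulus. Charging it to
time $t-2$, we see that \eqref{compare} holds with
\[
\tM(s)=M(s)-Rr^{|s|}\mathbf 1\{|s|\geq3\}.
\]
Let $\xi=(s;\sigma,\sigma')$, where $s\geq0$ and $j=s-\sigma-\sigma'\geq1$. If $n_\tau$
is the number of entries of $(\sigma,\sigma')$ equal to $\tau$, then
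\begin{equation}\label{c}
c(\xi)[\tau]=r^{s+1-\sigma^2-\sigma'^2}\big(z_j[\tau]-b+\tfrac32b\,n_\tau\big).
\end{equation}
Direct substitution, using $K_0(+,-)=\eps$, shows that $c=1$ at all states with $s=0$
other than $\pm(0;-,-)$. It also shows that $c(1;\sigma,+)=a+b\bar\omega$ for all three
values of $\sigma$. The two remaining states have the following values.
\[
\begin{array}{c|ccc}
\xi & c[-] & c[0] & c[+]\\ \hline
(1;+,0) & \frac32(p_1-p_2)-\frac\eps2 & \frac32(p_0-p_1)-\frac\eps2 & \frac32(p_2-p_0)+\eps\\[2pt]
(2;+,+) & \frac32(p_1-p_0)+\eps & \frac32(p_0-p_2)-\frac\eps2 & \frac32(p_2-p_1)-\frac\eps2
\end{array}
\]

Let $\Lambda=0.09$. At $s=0$ we take $X=V$, except that
$X(0;-,-)=X(0;+,+)=V-\Lambda/\eps$. We set
\begin{gather*}
X(1;\sigma,+)=V-\tfrac32,\qquad X(1;+,-)=V-\tfrac74+0.4\eps,\\
X(1;+,0)=\eps V+\tfrac32a,\qquad X(2;+,+)=\eps V+\tfrac32b.
\end{gather*}
At all other states with $s\geq1$ we make the slack of the step $\tau=-$ vanish:
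\begin{equation}\label{descent}
X(s;\sigma,\sigma')=\tM(s)-c(s;\sigma,\sigma')[-]+\eps X(s-1;\sigma',-).
\end{equation}
Since $c$ is bounded, so is $X$.

\subsection{Feasibility of the Dual Solution}
\begin{lemma}\label{near}
All slacks are nonnegative at states with $s\in\{0,1\}$ and at $(2;+,+)$.
\end{lemma}
\begin{proof}
All slacks vanish at $(1;\sigma,+)$, and at the states with $s=0$ and $c=1$. At $(0;-,-)$
we need $\eps(c[\tau]-\cos(2\pi\tau/3))\le\Lambda$. By \eqref{diffs} the left side for
$\tau=+$ is at most its value for $\tau=-$, which is
\[
r(\tfrac32b-\kappa)+\tfrac\eps2\le0.14r+0.5r^2-0.9r^3<0.083.
\]
For $\tau=0$ it is at most $r(\varrho-b)-\eps\le0.4r-0.62r^2<0.065$.

Put $H=M(2)+\eps(X(1;+,-)-V)=0.5-1.75\eps+0.9\eps^2$ and $h=\frac12\eps(1+3b)$. From
\eqref{V}, \eqref{c} and \eqref{descent},
\begin{align*}
X(1;0,0)&=V-2+h, & X(2;0,+)&=\eps V+H+h,\\
X(1;-,0)&=V-2+r\kappa, & X(2;-,+)&=\eps V+H+r\kappa,\\
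X(1;0,-)&=V-2+r\kappa-\Lambda, & X(2;+,0)&=M(2)+h+\eps X(1;0,-),\\
X(1;-,-)&=V-2-d_3-2b-\Lambda, & X(2;+,-)&=M(2)+r\kappa+\eps X(1;-,-),
\end{align*}
and $X(3;+,+)=\tM(3)+h+\eps X(2;+,-)$. By \eqref{top}, the step $0$ at $(1;+,0)$ and the
step $-$ at $(2;+,+)$ have zero slack. The table lists all remaining slacks which do not
vanish by \eqref{descent}, apart from one which is treated below. In it
$J=\frac32(p_1+2p_2)=0.75-0.775\eps+0.405\eps^2$. The lower bounds follow from
\eqref{ranges}--\eqref{three}.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|l|l}
\xi&\tau&S(\xi,\tau)&\text{lower bound}\\ \hline
(1;+,0)&-&\frac12+\eps-\frac32(p_0+2p_1)&0.275\eps-0.495\eps^2\\
&+&\frac12+H+\frac32b\eps-J&0.25-0.225\eps-0.405\eps^2\\
(2;+,+)&0&J-\frac12-\eps+\eps^2+\frac32b\eps+r^3\kappa-\eps\Lambda&0.25-1.115\eps+1.46\eps^2\\
(1;0,0)&0&\frac12(\delta-3b\eps)&0.13\\
&+&H+\frac\eps2&0.5-1.25\eps+0.9\eps^2\\
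(1;-,0)&0&M(1)+h-r(z_2[0]-z_2[-])&0.5-1.558r+1.39r^2\\
&+&H+h-r(z_2[+]-z_2[-]-\frac32b)&0.3125-1.025\eps+0.9\eps^2\\
(1;0,-)&0&M(1)+\Lambda-r(z_2[0]+\frac b2)&0.002\\
&+&H+\Lambda-r(z_2[+]-b)&0.5-1.75\eps+2.3\eps^2\\
(1;-,-)&0&M(1)+r\kappa+\Lambda+3b-(z_3[0]-z_3[-])&0.532-1.3\eps\\
&+&H+r\kappa+\Lambda+3b-(z_3[+]-z_3[-])&0.59-2.59\eps+3.06\eps^2\\
(1;+,-)&-&\frac14-0.4\eps-\Lambda&0.16-0.4\eps\\
&0&r\kappa-0.8\eps&r(0.61-0.8r)\\
&+&r\kappa-1.25\eps+0.9\eps^2&r(0.61-1.25r+0.9r^3)
\end{array}
\]}%
For the step $+$ at $(1;-,0)$ we used $r(1-r)\le\frac14$. For the two steps at $(1;0,-)$
we used $M(1)\geq r$ and $z_2[+]-b\le\frac32b-\kappa\le0.14-0.9\eps$. Each quadratic with
positive leading coefficient in the last column has negative discriminant. In the last
row, $1.25r-0.9r^3<0.57$ for all $r\geq0$. The other entries are plainly nonnegative for
$0<\eps\le0.4$.

Finally, the slack of the step $+$ at $(2;+,+)$ is
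\[
\tfrac32(p_0+2p_1)-\tfrac12-\eps+\tfrac32b\eps-2\eps^2+\eps^3+r^3(\kappa-R)
-\eps^2(d_3+2b+\Lambda).
\]
On substituting $R=1-r(\varrho+2b)$, the terms $2b\eps^2$ cancel. What remains is at least
$\eps(0.475-0.39r-0.879\eps+\eps^2)$. The bracket is decreasing, and exceeds $0.03$ at
$\eps=0.4$.
\end{proof}

\begin{lemma}\label{far}
All slacks are nonnegative at the states $\xi=(s;\sigma,\sigma')\neq(2;+,+)$ with
$s\geq2$.
\end{lemma}
\begin{proof}
Only the steps $0$ and $+$ need to be considered. Let $W_s=X(s;-,-)$, so that
\[
W_0=V-\Lambda/\eps,\qquad W_s=\tM(s)-r^{s-1}(d_{s+2}+2b)+\eps W_{s-1}.
\]
Two applications of \eqref{descent} give
\[
X(\xi)\le\tM(s)-c(\xi)[-]+\eps\tM(s-1)
-r^{s+1-\sigma'^2}\big(d_{s-\sigma'}+\tfrac b2+\tfrac32b\mathbf 1\{\sigma'=-\}\big)
+\eps^2W_{s-2}.
\]
This is an equality unless $s=2$ and $\sigma'=+$. In that case the inequality holds
because $S((1;+,-),-)\geq0$. Neither $\xi0$ nor $\xi{+}$ is of this exceptional form. Put
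\[
L_\tau=c(\xi)[\tau]-c(\xi)[-]-\tfrac32b\,r^{s+1-\sigma'^2}.
\]
Using \eqref{c}, we obtain
\begin{align}
S(\xi,0)&\geq\tM(s)-r^{s+1}(d_s+\tfrac b2)-L_0,\label{farzero}\\
S(\xi,+)&\geq\tM(s+1)+\eps\big(\tM(s)-\tM(s-1)\big)+\eps^2(W_{s-1}-W_{s-2})
-r^{s+1}(d_s+\tfrac b2)-L_+.\label{farup}
\end{align}

\emph{Steps $\tau=0$.} By \eqref{diffs} and \eqref{c},
\[
L_0\le\begin{cases}
r^{s-1}(\Theta-\frac32br)&\text{if }\sigma=\sigma'=+,\\
r^{s-1}(\Theta-\frac32b(1+r))&\text{in the other cases with }\sigma\sigma'\neq0,\\
r^s(\Theta+\frac32b(1-r))&\text{if }\sigma\sigma'=0.
\end{cases}
\]
The first bound is the largest, since $\frac32br(2-r)<0.528<\Theta(1-r)$.

Let $s=2$, so the first case does not occur. The function $b(1+r)$ is concave in $r$, and
its values at the endpoints show that it exceeds $0.42$. In the second case
\eqref{farzero} is therefore at least $0.5-0.93r+0.61r^3$. In the third it is at least
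$0.434-1.558\eps+1.46\eps^2$. Both bounds are decreasing in our range, and both exceed
$0.04$ at $\eps=0.4$.

For $s=3$, \eqref{three} and the value of $R$ show that \eqref{farzero} is at least
\[
\tfrac12-\Theta\eps-r^3(1-\tfrac32b)+\eps^2(1.616+\tfrac32b)\geq0.5-1.945\eps+2\eps^2>0.
\]
For $s\geq4$ it is at least $\frac12-r^{s-1}(Rr+\Theta+\eps\max(d_s,0))$. Here $Rr<0.181$
and $d_4<0$. The subtracted term is thus less than $0.253\times1.739<\frac12$ for $s=4$,
and less than $0.16\times2.1<\frac12$ for $s\geq5$.

\emph{Steps $\tau=+$.} By \eqref{diffs} and \eqref{c},
$c[+]-c[-]\le\frac32bs\,r^{s+1-\sigma^2-\sigma'^2}$. Hence
$L_+\le\frac32b\,r^{s-1}(s-r)$. Let $P_s$ be the right side of \eqref{farup} with $L_+$
replaced by this bound. We show by induction that $P_s\geq0$ for $s\geq2$.

We have $W_1-W_0=-2-d_3-2b+\Lambda\delta/\eps$. So \eqref{kappa}, \eqref{three} and
$\varrho>0.866$ give
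\[
P_2\geq F(r):=0.5-1.5r+0.84r^2+1.41r^3-1.874r^4+r^6.
\]
Now $F''(r)\geq1.68-9.13\eps+30\eps^2>0$. At $r=\sqrt{0.4}$ we have $F'<-0.03$ and
$F>0.008$. Hence $F$ is decreasing and positive in our range.

For $s\geq3$, the recursion for $W$ and the identity
$d_{s-1}-d_{s+1}=\sqrt3\,b\sin(s\phi+2\pi/3)$ give
\[
P_s-\eps P_{s-1}=\tfrac\delta2(1-\eps^s)-Rr^4\mathbf 1\{s=3\}
-\tfrac32b\,r^{s-1}\big(s(1-r)+r^3\big)+\sqrt3\,b\,r^{s+2}\sin(s\phi+2\pi/3).
\]
If $s=3$, then $Rr^4<0.023$, $3r-3r^2+r^4<0.858$, and the sine is at least $-\frac12$.
Using $br<0.176$, the right side exceeds $0.280-0.023-0.227-0.025>0$. If $s\geq4$, then
$s\,r^{s-2}(1-r)\le4r^2(1-r)<0.593$ and $r^{s+1}<0.102$. The right side then exceeds
$0.292-0.184-0.032>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
The $C_t$ are of positive type by Lemma \ref{positive}, and we have checked
\eqref{compare}. All slacks are nonnegative by Lemmas \ref{near} and \ref{far}. The
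result follows from Lemma \ref{weak}.
\end{proof}

\section{Conclusions}
Theorems \ref{high}, \ref{middle} and \ref{low} cover $0<\eps<1$ and complete the proof of
Theorem \ref{main}. They also show that the linear relaxation \eqref{pos} has the same
value as \eqref{RSP}, and that a common orientation is of no use to the players.

The optimal strategy does not depend on $\eps$, so the players need not know it. In
particular, the Anderson--Weber strategy remains optimal if $\eps$ is drawn before the
game from an arbitrary distribution on $[0,1)$.

When $\eps=0$, Weber \cite{W} proves more: the same strategy minimises $\E[\min(T,k)]$ for
every $k$. Our dual solutions are built for the infinite horizon, and we make no claim
about these truncated problems when $\eps>0$.

\begin{thebibliography}{9}
\bibitem{A95} S.~Alpern. The rendezvous search problem.
\emph{SIAM J. Control Optim.}, 33(3):673--683, 1995.
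\bibitem{A02} S.~Alpern. Rendezvous search: a personal perspective.
\emph{Oper. Res.}, 50(5):772--795, 2002.
\bibitem{AW} E.~J. Anderson and R.~R. Weber. The rendezvous problem on discrete locations.
\emph{J. Appl. Probab.}, 27:839--851, 1990.
\bibitem{CFK} J.~Cembrano, F.~Fischer, and M.~Klimm. Faster symmetric rendezvous I:
finitely many locations. arXiv:2604.02058, 2026.
\bibitem{Del} P.~Delsarte. An algebraic approach to the association schemes of coding
theory. \emph{Philips Res. Rep. Suppl.}, 10, 1973.
\bibitem{Du} D.~Du. COHATO is not optimal for symmetric rendezvous search on the circle.
arXiv:2612.02909, 2026.
\bibitem{Fan} J.~Fan. \emph{Symmetric Rendezvous Problem with Overlooking}. PhD thesis,
University of Cambridge, 2009.
\bibitem{HDVZ} Q.~Han, D.~Du, J.~Vera, and L.~F. Zuluaga. Improved bounds for the
symmetric rendezvous value on the line. \emph{Oper. Res.}, 56(3):772--782, 2008.
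\bibitem{W} R.~Weber. Optimal symmetric rendezvous search on three locations.
\emph{Math. Oper. Res.}, 37(1):111--122, 2012. Preprint version: The optimal strategy for
symmetric rendezvous search on $K_3$, arXiv:0906.5447.
\end{thebibliography}
\end{document}
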